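\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Cat states at vortex nucleation beyond the lowest Landau level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the first vortex enters a weakly interacting rotating Bose gas, the ground state passes through a point where two natural orbitals are equally occupied. A two-state model in the lowest Landau level predicts that, for many atoms, this state is either twin-like or cat-like~\cite{Eriksson}. We determine the state with neither truncation. Our results are proved for the three-dimensional dilute gas with $N\to\infty$ atoms, at small coupling $gN$ and small quadrupolar and quartic deformations $\alpha$ and $\beta$. There are three regimes: a cat of a vortex-free condensate and a centered vortex, a superposition of three condensates, and a superposition of two mirror-image condensates. We find the boundaries and the weights in closed form. The overlap with the twin Fock state vanishes in all three regimes. Landau-level mixing enters through an explicit energy $\eta\propto(gN)^2$, and to leading order the vortex enters discontinuously if and only if $\alpha<3\eta+18\beta$. Cat states therefore occur in a purely harmonic trap.
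\end{abstract}
\maketitle

\section{Introduction}

A Bose-Einstein condensate responds to the rotation of its trap by admitting quantized vortices~\cite{Madison,Cooper,Fetter}. For weak repulsion, the entry of the first one is unusual. In the lowest Landau level (LLL) of an isotropic harmonic trap, the yrast energy is linear in the angular momentum up to one unit per atom~\cite{Bertsch,Smith,Papenbrock}. A whole family of states, from the vortex-free gas to the centered vortex, is then degenerate at one rotation frequency. Arbitrarily small perturbations decide how the vortex enters.

Trap perturbations have mostly been studied within the LLL. For an elliptical trap, Parke {\it et al.}~\cite{Parke} found tunneling between two mirror-image vortex configurations. Dagnino {\it et al.}~\cite{Dagnino} defined criticality by the equality of the two leading natural occupations, and found a ``maximally entangled'' state there for a few atoms. Eriksson {\it et al.}~\cite{Eriksson} added a quartic potential and treated the two leading orbitals semiclassically. Supported by diagonalization for $N\le50$, they concluded that the large-$N$ state resembles either the twin state $|N/2,N/2\rangle$ or the cat $(|N,0\rangle+|0,N\rangle)/\sqrt2$. They obtained the first in a harmonic trap and the second with the quartic term.

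Higher Landau levels also lift the degeneracy. For an axisymmetric trap, their second-order effect is known near the centered vortex~\cite{LinnFetter} and at both ends of the degenerate branch~\cite{Ends}. A variational study of anisotropic traps found both continuous and discontinuous entry~\cite{LinnNiemeyer}. For small $N$, Rico-Gutierrez {\it et al.}~\cite{Rico} showed numerically that higher levels can make the critical state cat-like. To our knowledge, the large-$N$ critical state of the unprojected problem has not been determined.

We determine it here for weak coupling and weak deformations. We evaluate the trap perturbations and the level mixing along the entire degenerate family, where they add up to a quartic polynomial. We then prove that this polynomial controls the exact Gross-Pitaevskii (GP) minimizers, and we count those minimizers. A known theorem on the GP limit transfers the result to the $N$-body problem, where the criticality condition fixes the weights of the superposition. The outcome, Theorem~\ref{t2}, contains a three-condensate regime that the two-state model misses.

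\section{Degenerate condensates at the onset of vorticity}

We set $\hbar$, the mass and the radial trap frequency to one, and consider $N$ bosons with
\begin{equation}
H_N=\sum_i\big[H_0-\Omega L+\alpha(x^2-y^2)+\beta r^4\big]_i+\sum_{i<j}N^2U\big(N(\mathbf r_i-\mathbf r_j)\big).
\end{equation}
Here $H_0=(-\nabla^2+r^2+\omega_z^2z^2)/2$, $r^2=x^2+y^2$, $L$ is the axial angular momentum, $\alpha>0$ and $\beta\ge0$. The potential $U\ge0$ is bounded, radial and of finite range, so the scattering length $a_s$ scales as $1/N$. Let $e_j(z)$ be the axial oscillator states and $J=\int e_0^4\,dz$. As in Ref.~\cite{Eriksson} we put $g=4\pi a_sJ$, and we write $\gamma=gN/8\pi>0$. The parity $P:(x,y)\mapsto(-x,-y)$ is conserved. The GP functional is
\begin{equation}
\mathcal E[u]=\av{u,[H_0-\Omega L+\alpha(x^2-y^2)+\beta r^4]u}+\frac{4\pi\gamma}{J}\int|u|^4,\qquad\|u\|=1 .
\end{equation}
Its minimizers are always counted up to a phase. The value of $\omega_z$ is fixed throughout, and $\omega_z=\infty$ denotes the planar functional, with $J=1$.

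We use one many-body result, Theorem~1.1 of Ref.~\cite{NRS} (see also Ref.~\cite{LS}). It applies for finite $\omega_z$ when $2\alpha<1-\Omega^2$, as will be the case below. It states that the ground-state energy per atom tends to $\min\mathcal E$. Moreover, for any states whose energy per atom has this limit, the normalized $k$-body density matrices converge in trace norm along a subsequence,
\begin{equation}
\rho_N^{(k)}\to\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\mathsf m(u)\qquad\text{for all }k, \label{NRS}
\end{equation}
where $\mathsf m$ is a probability measure on the minimizers of $\mathcal E$.

Let $a$, $b$ and $c$ be the guiding-center, cyclotron and axial lowering operators. Then $L=a^\dagger a-b^\dagger b$ and $H_0=E_0+D+L$, where $D=2b^\dagger b+\omega_zc^\dagger c$ and $E_0$ is the zero-point energy. With $\Omega=1-\gamma+\delta$,
\begin{align}
\mathcal E[u]&=E_0+2\gamma+\av D+\gamma K[u]+\av V, \label{split}\\
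K[u]&=\av L+\frac{4\pi}J\int|u|^4-2,\qquad V=-\delta L+\alpha(x^2-y^2)+\beta r^4 .\nonumber
\end{align}
By the LLL we mean the kernel of $D$. Its elements are entire functions of $Z=x+iy$ times a fixed Gaussian, which we suppress. Its basis is $\phi_m=Z^m/\sqrt{m!}$. We write $\mathcal X$ for the space with norm $\av{u,H_0u}^{1/2}$, which embeds compactly in $L^2$ and $L^4$.

We first recall the minimizers of $K$ in the LLL~\cite{Vorov,GGT}, using the decomposition by pair angular momentum familiar from the yrast problem~\cite{Papenbrock,LSY}. Put $Z_\pm=(Z_1\pm Z_2)/\sqrt2$, and let $\Pi_m$ project a pair onto relative angular momentum $m$, that is, onto the power $Z_-^m$. In the state $u\otimes u$ only even $m$ occur. One has $\av{\Pi_0}=(2\pi/J)\int|u|^4$ and $\sum_m m\av{\Pi_m}=\av L-|\av a|^2$. Hence, in the LLL,
\begin{equation}
K[u]=|\av a|^2+\|W(u\otimes u)\|^2,\qquad W=\sum_{m\ge4}\sqrt{m-2}\;\Pi_m. \label{sos}
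\end{equation}
The last term vanishes exactly when $u(Z_1)u(Z_2)$ has degree at most two in $Z_-$. In that case $u$ has at most one zero. Since $u$ has order at most two, Hadamard's theorem gives $u=(c_0+c_1Z)e^{k_1Z+k_2Z^2}$, and the degree condition forces $k_2=0$. So $u$ is a combination of $\phi_0$ and $\phi_1$, moved by a magnetic translation $\mathcal T(d)=e^{da^\dagger-\bar da}$. The condition $\av a=0$ fixes the translation, and the zeros of $K$ are
\begin{equation}
\psi_\zeta=\mathcal T(-\sqrt s\,\bar\zeta)\,(\zeta\phi_0+\sqrt s\,\phi_1)
=e^{-s(1-s)/2}\big[(1+s)\zeta+\sqrt s\,Z\big]e^{-\sqrt s\,\bar\zeta Z}, \label{valley}
\end{equation}
with $|\zeta|\le1$ and $s=1-|\zeta|^2$. The vortex lies at $Z=-(1+s)\zeta/\sqrt s$. It is absent for $s=0$ and centered for $s=1$. Parity acts as $P\psi_\zeta=-\psi_{-\zeta}$, and
\begin{equation}
\kappa(s)\equiv\av{\psi_\zeta,P\psi_\zeta}=(1+2s-4s^3)e^{-2s(1-s)},\qquad
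q(s)\equiv|\av{\phi_1,\psi_\zeta}|^2=s^5e^{-s(1-s)} . \label{kq}
\end{equation}
The function $\kappa$ changes sign once, at the root $s_*=0.8846\ldots$ of $4s^3=2s+1$.

\section{Landau-level mixing and the order of the transition}
\label{s3}

To first order in $V$ and second order in $\gamma$, the energy of an LLL function $\psi$ is shifted by
\begin{equation}
E_1[\psi]=\av{\psi,V\psi}-\Big(\frac{8\pi\gamma}J\Big)^2\av{|\psi|^2\psi,\,D^{-1}|\psi|^2\psi}, \label{E1}
\end{equation}
where $D^{-1}$ is set to zero on the LLL. The appendix justifies this expansion. Here we evaluate it on the family~(\ref{valley}). Shifting $a$ by $-\sqrt s\,\bar\zeta$ gives
\begin{equation}
\av L=s^2,\qquad\av{x^2-y^2}=\re\av{a^2}=-s\re\zeta^2,\qquad
\av{r^4}=\av{a^2a^{\dagger2}}=2+5s^2+2s^3-3s^4 .
\end{equation}

The second term of Eq.~(\ref{E1}) is invariant under rotations and magnetic translations. We may thus evaluate it on $c_0\phi_0+c_1\phi_1$ with $c_0=\sqrt{1-s}$ and $c_1=\sqrt s$. The planar factor of $|\psi|^2\psi$ is then
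\[
\pi^{-3/2}e^{-3r^2/2}\big[c_0^2c_1\bar Z+(c_0^3+2c_0c_1^2r^2)+(2c_0^2c_1+c_1^3r^2)Z+c_0c_1^2Z^2\big].
\]
We expand its four angular components with the Laguerre series $e^{-t}=\sum_k2^{-k-m-1}L_k^m(t)$ and $te^{-t}=\sum_k2^{-k-m-2}(m+1-k)L_k^m(t)$. The squared norm in the $n$th Landau level is $4^{-n-1}\pi^{-2}$ times
\begin{align}
&nc_0^4c_1^2+c_0^2\big[c_0^2+(1-n)c_1^2\big]^2+(n+1)c_1^2\Big[c_0^2+\frac{2-n}4c_1^2\Big]^2+\frac{(n+1)(n+2)}{16}c_0^2c_1^4\nonumber\\
&\qquad=1-\frac{14+21n-9n^2}{16}\,s^2+\frac{n^3-12n^2+21n+2}{16}\,s^3 .
\end{align}
The axial weights are $\av{e_{2j},e_0^3}^2=J^2\binom{2j}j16^{-j}$, and the energy denominators are $2(n+j\omega_z)$. Level mixing therefore contributes a constant plus $\nu s^2-\eta s^3$, where
\begin{equation}
\begin{pmatrix}\nu\\ \eta\end{pmatrix}
=\frac{(gN)^2}{128\pi^2}\sum_{\substack{n,j\ge0\\(n,j)\ne(0,0)}}\frac{\binom{2j}j}{4^n16^j(n+j\omega_z)}
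\begin{pmatrix}14+21n-9n^2\\ n^3-12n^2+21n+2\end{pmatrix}. \label{eta}
\end{equation}
In the planar limit only $j=0$ remains, and
\begin{equation}
\eta=\Big(\frac{65}{27}+2\ln\frac43\Big)\frac{(gN)^2}{128\pi^2}\approx2.361\times10^{-3}\,(gN)^2 . \label{eta2}
\end{equation}
Each $j\ge1$ adds a positive amount to $\eta$. To see this, write $(n+j\omega_z)^{-1}=\int_0^1t^{n+j\omega_z-1}dt$. The sum over $n$ then produces the factor $(2+4x-32x^2+32x^3)/(1-x)^4$ at $x=t/4$, which is positive. Thus $\eta>0$ for every $\omega_z$.

Collecting terms, $E_1[\psi_\zeta]=\text{const}+f(s)+2\alpha s(\im\zeta)^2$, where
\begin{equation}
f(s)=-\alpha s+\mu s^2+(2\beta-\eta)s^3-3\beta s^4,\qquad \mu=1-\gamma+\nu+\alpha+5\beta-\Omega . \label{f}
\end{equation}
To minimize $f$ on $[0,1]$, we write $f(s)-f(1)=(1-s^2)[M(s)-\mu]$, with
\begin{align}
M(s)&=\eta+\beta+\frac{\alpha+s^2[\eta+\beta(1+3s)]}{1+s},\qquad M'(s)=\frac{A(s)-\alpha}{(1+s)^2},\nonumber\\
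A(s)&=\eta s(2+s)+2\beta s(1+5s+3s^2). \label{A}
\end{align}
The function $A$ increases from $0$ to
\begin{equation}
\alpha_t=3\eta+18\beta .
\end{equation}
So $M$ has a unique minimum point $s_1$. It solves $A(s_1)=\alpha$ if $\alpha<\alpha_t$, and it equals $1$ otherwise. There are three cases.
\begin{itemize}
\item If $\mu<M(s_1)$, the only minimizer of $f$ is $s=1$.
\item If $\mu=M(s_1)$, the minimizers are $s_1$ and $1$.
\item If $\mu>M(s_1)$, there is a single minimizer, and it satisfies $s\le s_1$ and $s<1$.
\end{itemize}
In the last case $s\le s_1$ because raising $\mu$ adds an increasing function to $f$. Uniqueness is then clear if $\alpha=0$, since $s_1=0$. If $\alpha>0$, then $f'(0)<0$ and $f'(s)/s$ is strictly concave. Hence $f$ has at most one interior local minimum, and $f''>0$ there. We have included vanishing coefficients because they arise in the limits below. If $\alpha=\beta=\eta=0$ and $\mu\ne0$, the list holds with $s_1=0$.

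The small parameter of the problem is
\begin{equation}
\varrho=\epsilon/\gamma,\qquad\epsilon=\alpha+\beta+\eta+|\mu| .
\end{equation}
Since $\eta\propto\gamma^2$, small $\varrho$ implies small $gN$. No relation among $\alpha$, $\beta$ and $\eta$ is assumed. We call a sequence of parameters \emph{weak} if $\varrho\to0$ and $(\alpha,\beta,\eta,\mu)/\epsilon$ converges. We write $\bar\alpha,\bar\beta,\bar\eta,\bar\mu$ for the limits, and $\bar f,\bar M,\bar s_1,\bar\alpha_t$ for the quantities built from them. Every sequence with $\varrho\to0$ has a weak subsequence. A statement that eventually holds along every weak sequence therefore holds for all small $\varrho$.

\begin{theorem}\label{t1}
Let $0<\omega_z\le\infty$. Along a weak sequence, the minimizers of $\mathcal E$ have the following properties.

(a) They approach in $\mathcal X$ the set of $\psi_\zeta$ with $\zeta$ real and $s=1-\zeta^2$ a minimizer of $\bar f$.

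(b) Eventually at most one of them, $v$, is odd under $P$. The others, if any, are $u$ and $Pu$ for a single function $u$.

(c) If $\bar\alpha<\bar\alpha_t$, then $u$ stays away from $\phi_1$. If $\bar\alpha>\bar\alpha_t$, then eventually $u$ and $v$ do not both occur.

(d) Suppose that $u\to\phi_0$ and that $17\mu^3(2\mu+2\beta-\eta)/(3\gamma\alpha^3)\to\theta\in[0,\infty]$. Then eventually $u$ is even if $\theta>1$, and has no definite parity if $\theta<1$.
\end{theorem}

The proof is in the appendix. We now sweep $\Omega$ through the window
\begin{equation}
I=\{\Omega:\ 0\le\mu\le2(\alpha+\beta+\eta)\}.
\end{equation}
At its fast end, $f$ is minimal only at $s=1$, because $M>0$. At its slow end, $f(s)\ge-\alpha s+(2\alpha+\beta+\eta)s^2$, so the minimizer has $s\le1/2<s_*$.

Fix $0<\tau<1$ and let $\varrho$ be small. Suppose first that $\alpha\ge(1+\tau)\alpha_t$. By (b) and (c), the minimizer is unique up to $P$ throughout $I$. The set of pairs $(\Omega,\text{minimizer})$ is compact, so $\av L$ is continuous in $\Omega$.

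Suppose instead that $\alpha\le(1-\tau)\alpha_t$. Each minimizer is then either odd with $\av L=1+o(1)$, or has $\av L\le s_1^2+o(1)$. The two types occur on nonempty closed sets that cover $I$, so they coexist somewhere. They do so at only one frequency, because $\av L$ cannot decrease with $\Omega$. At that frequency $\mu=M(s_1)+o(\epsilon)$, and the angular momentum per atom jumps by $1-s_1^2+o(1)$. Thus $\alpha_t$ is, to leading order, the boundary between discontinuous and continuous entry.

\section{Two and three condensates at criticality}

Let $\lambda_+$ and $\lambda_-$ be the largest eigenvalues of $\rho_N^{(1)}$ on even and on odd orbitals. Following Refs.~\cite{Dagnino,Eriksson}, we call $\Psi_N$ a \emph{critical state} if it is a lowest even-parity eigenstate of $H_N$ at some $\Omega_N\in I$ and has $\lambda_+=\lambda_-$.

Let $n_u=N^{-1}\sum_i(|u\rangle\langle u|)_i$ be the fraction of atoms in the orbital $u$. We write $\Phi_u$ for a sequence of unit vectors that is completely condensed in $u$, meaning $\av{n_u}\to1$. Such vectors need not be product states. Finally, define
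\begin{equation}
\alpha_1=(\eta+\beta)\Big[\frac{17(\eta+4\beta)}{3\gamma}\Big]^{1/3},\qquad
\alpha_2=A(s_*)\approx2.552\,\eta+13.75\,\beta . \label{thresholds}
\end{equation}
For small $\varrho$ one has $\alpha_1\ll\alpha_2<\alpha_t$.

\begin{theorem}\label{t2}
Fix $\omega_z<\infty$ and $0<\tau<1$, and let $(\alpha+\beta+\eta)/\gamma$ be smaller than a constant depending only on $\omega_z$ and $\tau$. Critical states then exist for all large $N$. Every sequence of them with convergent $\Omega_N$ has the following form, up to a vector whose norm vanishes as $N\to\infty$.

(A) If $\alpha\le(1-\tau)\alpha_1$, then
\[
\Psi_N=(\Phi_u+\Phi_v)/\sqrt2 .
\]

(B) If $(1+\tau)\alpha_1\le\alpha\le(1-\tau)\alpha_2$, then
\[
\Psi_N=\sqrt w\,\Phi_v+\sqrt{(1-w)/2}\;(\Phi_u+P\Phi_u),\qquad0<w<1/2 .
\]

(C) If $\alpha\ge(1+\tau)\alpha_2$, then
\[
\Psi_N=(\Phi_u+P\Phi_u)/\sqrt2 .
\]

Here $u$ and $v$ are GP minimizers at the limiting frequency, and $v$ is odd. The orbital $u$ is even in (A) and has no definite parity in (B) and (C). The weight in (B) is
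\begin{equation}
w=\frac{\kappa(1+\kappa)}{\kappa(3+\kappa)+2q},\qquad\kappa=\av{u,Pu},\quad q=|\av{v,u}|^2 . \label{w}
\end{equation}
As $\varrho\to0$, $v$ approaches $\phi_1$ and $u$ approaches $\psi_{\pm\sqrt{1-s}}$ with $s=\min(s_1,s_*)$, so that $\kappa$ and $q$ are given by Eq.~(\ref{kq}).
\end{theorem}

The proof has four steps.

\emph{Splitting into branches.} For a condensed sequence $\Phi_u$, the two-body density matrix tends to the projector on $u\otimes u$. Hence
\begin{equation}
\big\|(n_\varphi-|\av{\varphi,u}|^2)\Phi_u\big\|\to0 \label{sharp}
\end{equation}
uniformly in the normalized orbital $\varphi$. In particular, condensates in non-proportional orbitals are asymptotically orthogonal.

By Theorem~\ref{t1}(b), the measure in Eq.~(\ref{NRS}) consists of weights $w_j$ on at most three orbitals $u_j$. The expectation of any product of the operators $n_{u_j}$ therefore tends to the $w_i$-weighted average of the corresponding product of the numbers $|\av{u_j,u_i}|^2$. Choose a real polynomial $\vartheta$ with $\vartheta(1)=1$ that vanishes at these numbers for $i\ne j$, and put $\Psi^{(j)}=\vartheta(n_{u_j})\Psi_N$. Then
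\[
\Big\|\Psi_N-\sum_j\Psi^{(j)}\Big\|\to0,\qquad\|\Psi^{(j)}\|^2\to w_j,\qquad\av{\Psi^{(j)},(1-n_{u_j})\Psi^{(j)}}\to0 .
\]
So $\Psi_N$ is a coherent sum of condensed branches. If $\Psi_N$ is even, $P$ maps the branch of $u$ onto that of $Pu$.

\emph{The even sector.} To apply Eq.~(\ref{NRS}), we show that the lowest even level is within $o(N)$ of the ground-state energy $E_N$. Suppose that a ground state $\Psi$ is odd. The function $\Psi'=\sin(t\sum_ix_i)\Psi$ is even, and integration by parts gives $\av{\Psi',(H_N-E_N)\Psi'}\le Nt^2/2$. For small $t>0$, no $e^{2itx}u_j$ is proportional to any $u_k$. The splitting into branches then gives $\av{\Psi,e^{2it\sum_ix_i}\Psi}\to0$, so $\|\Psi'\|^2\to1/2$. Since $t$ is arbitrarily small, the claim follows. It persists when $\Omega_N\to\Omega$, because $\pm\sum_iL_i\le CH_N$ with $C$ independent of $N$.

\emph{Existence.} If $\bar f$ has a single minimizer $s$, then Eq.~(\ref{NRS}) and Theorem~\ref{t1}(a) show that $\lambda_+-\lambda_-$ is close to $\kappa(s)$ for large $N$. This difference is therefore positive at the slow end of $I$ and negative at the fast end. The set of pairs $(\Omega,\Psi)$, with $\Omega\in I$ and $\Psi$ a normalized lowest even state, is compact. It has connected fibers over $I$, so it is connected. The continuous function $\lambda_+-\lambda_-$ must vanish on it.

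\emph{Weights and regimes.} For critical states, $\rho_N^{(1)}$ tends along a subsequence to
\begin{equation}
w|v\rangle\langle v|+(1-w)\big(|u_+\rangle\langle u_+|+|u_-\rangle\langle u_-|\big),\qquad u_\pm=\frac{u\pm Pu}2, \label{rho}
\end{equation}
where $\|u_\pm\|^2=(1\pm\kappa)/2$, and $w=0$ if there is no odd minimizer. Thus $\lambda_+=(1-w)(1+\kappa)/2$. The value $\lambda_-$ is at least $w$, and also at least $(1-w)(1-\kappa)/2$. Criticality forces $w\le1/2$ and $\kappa\ge0$, with $w<1/2$ unless $u$ is even. When $v$ is present, we insert $\lambda_+$ into the characteristic polynomial of the odd block and obtain
\[
2w(\kappa+q)=(1-w)\kappa(1+\kappa).
\]
This is Eq.~(\ref{w}). The weight is thus the same for every subsequence.

Now consider a weak sequence. If $\bar f$ has a single minimizer, criticality requires it to be $s_*$. Then $s_*\le\bar s_1$, there is no odd minimizer, and the state has the form (C). Otherwise $\bar\mu=\bar M(\bar s_1)$ and $\bar s_1<1$. By Theorem~\ref{t1}(a) and (c), $u$ then tends to $\psi_\zeta$ with $s=\bar s_1$, and $\kappa\ge0$ gives $\bar s_1\le s_*$.

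The hypothesis of (C) implies $\bar s_1>s_*$, so it selects the first alternative. The hypotheses of (A) and (B) imply $\bar s_1<s_*$, so they select the second, with $\kappa>0$ and hence $w>0$. If $\bar s_1>0$, then $\alpha/\alpha_1\to\infty$ and $u$ has no definite parity, which is case (B). If $\bar s_1=0$, then $\mu=(\eta+\beta)[1+o(1)]$ and $2\mu+2\beta-\eta=(\eta+4\beta)[1+o(1)]$. Theorem~\ref{t1}(d) applies along subsequences with $\theta=\lim(\alpha_1/\alpha)^3$, and it separates (A) from (B). In (A) we have exactly $\kappa=1$ and $q=0$, so $w=1/2$. This completes the proof.

\medskip
We can now compare with the two-state description. In all three regimes, the overlap of $\Psi_N$ with the twin state of any two orthonormal orbitals $\varphi_1,\varphi_2$ tends to zero. It suffices to show this for one branch $\Phi_u$, along a subsequence on which $|\av{\varphi_2,u}|^2$ converges. If the limit is not $1/2$, the claim follows from Eq.~(\ref{sharp}). If it is $1/2$, the vectors $e^{itNn_{\varphi_2}}\Phi_u$ with distinct $t\in[0,2\pi)$ are asymptotically orthogonal. Their overlaps with the twin state have equal modulus, so Bessel's inequality forces that modulus to zero. Equation~(\ref{sharp}) also excludes the maximally entangled state of Ref.~\cite{Dagnino}, whose number distribution is flat.

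In regime (C), the occupation of the odd orbital is nevertheless peaked at $N/2$. This is the twin-like feature seen in Ref.~\cite{Eriksson}, but the state is a mirror pair of the kind described in Ref.~\cite{Parke}. A cat of the two leading natural orbitals occurs only in regime (A). In regime (B), Eq.~(\ref{rho}) has in general a third macroscopic eigenvalue. At $s_1=1/2$, for example, the three branches have weights $0.48$, $0.26$ and $0.26$, while the occupations are $0.495$, $0.495$ and $0.010$. The third orbital then holds less than one atom when $N\le50$.

Removing the higher levels from the appendix proves Theorem~\ref{t1} for the LLL functional, with $\eta=\nu=0$. The boundary $\alpha=\alpha_2$ becomes $\beta=0.0727\,\alpha$. For $\alpha=2\times10^{-3}$ this is $\beta=1.5\times10^{-4}$, close to the value of about $2\times10^{-4}$ reported for $N=40$ in Ref.~\cite{Eriksson}.

However, neglecting $\eta$ requires $\eta\ll\alpha+\beta$, which does not follow from the usual LLL condition $gN\ll4\pi$. For the harmonic case of Ref.~\cite{Eriksson}, with $gN=1.5$ and $\beta=0$, Eqs.~(\ref{eta2}) and (\ref{thresholds}) give $\eta\approx5.3\times10^{-3}$, $\alpha_1\approx4\times10^{-3}$ and $\alpha_2\approx1.4\times10^{-2}$. The deformation $\alpha=2\times10^{-3}$, for which the LLL gives a twin-like state, lies far below $\alpha_2$ and so on the cat side. This last comparison is an extrapolation, since $(\alpha+\eta)/\gamma\approx0.12$ there and we have not evaluated the constant in Theorem~\ref{t2}.

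\section{Conclusions}

For weak coupling and weak deformations, the entry of the first vortex is governed by the polynomial~(\ref{f}). As the quadrupolar deformation grows, the large-$N$ critical state changes from a two-component cat to a superposition of three condensates at $\alpha_1$, and then to a mirror pair at $\alpha_2$. The jump in angular momentum disappears at $\alpha_t$. In a harmonic trap, $\alpha_1\propto(gN)^{7/3}$ and $\alpha_2,\alpha_t\propto(gN)^2$, and all three boundaries are due entirely to level mixing.

Our results take $N\to\infty$ first, and they locate the boundaries up to a relative error that vanishes with $\varrho$. They do not give the tunneling gap or the rate of convergence in $N$. Both would be needed to assess how the three-condensate state could be prepared with a few dozen atoms.

\appendix*
\section{Mean-field minimizers beyond the lowest Landau level}

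We prove Theorem~\ref{t1} by a Lyapunov-Schmidt reduction. The operators $D/\gamma$ and $\beta r^4/\gamma$ are not small perturbations on $\mathcal X$, so we keep them in a positive form and make all estimates uniform in that form. Besides $P$, we use the symmetry $R:u(x,y,z)\mapsto\overline{u(x,-y,z)}$, which sends $\psi_\zeta$ to $\psi_{\bar\zeta}$.

\subsection{Compactness and soft modes}

Minimizers exist for small $\varrho$, because $\mathcal E$ is coercive on $\mathcal X$. Using $V\ge-C\epsilon H_0$ in Eq.~(\ref{split}) and comparing with $\phi_0$, we find for any minimizer
\[
(\gamma^{-1}-1)\av D+(1-C\varrho)\av{H_0}-E_0-2+\frac{4\pi}J\int|u|^4\le C\varrho .
\]
So minimizers are bounded in $\mathcal X$, and $\av D\to0$. Any weak limit is a normalized LLL function with $K\le0$, and is therefore some $\psi_*=\psi_{\zeta_*}$. The same inequality gives convergence of $\av{H_0}$, so the convergence is strong in $\mathcal X$.

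By Eq.~(\ref{sos}), the quadratic part of $K$ on the LLL unit sphere, in a direction $h\perp\psi_*$, is
\begin{equation}
|\av{h,a\psi_*}+\av{\psi_*,ah}|^2+\|W(\psi_*\otimes h+h\otimes\psi_*)\|^2 . \label{hess}
\end{equation}
For $\psi_*=\phi_0$, the second term vanishes exactly when $h$ has degree at most three, and the first term removes $\phi_1$. The null space is the complex span of $\phi_2$ and $\phi_3$.

For $|\zeta_*|<1$, a magnetic translation and a shift of the variable $Z$ turn $\psi_*$ into a multiple of $Z$. Neither operation changes degrees in $Z_-$. In $Z_1Z_2^n+Z_2Z_1^n$, the coefficient of $Z_-^{2k}$ is proportional to $\binom n{2k}-\binom n{2k-1}$. For $k=2$ this vanishes only if $n\le2$ or $n=7$, and $n=7$ fails at $k=3$. Different $n$ have different total degree and cannot cancel. The second term of Eq.~(\ref{hess}) thus vanishes on four real dimensions orthogonal to $\psi_*$. These include the two translations, which change $\av a$, so the null space has two real dimensions. It is the tangent plane of the family~(\ref{valley}). That plane is indeed two-dimensional, because the vortex position is a local diffeomorphism of $\zeta$.

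In both cases, the form~(\ref{hess}) differs from $\av{h,H_0h}$ by a form that is bounded on $L^2$, hence compact on $\mathcal X$. It is therefore coercive in $\mathcal X$ on the complement of its null space in the LLL.

\subsection{Reduction to the soft modes}

Let $\psi(\xi)$ be a smooth family of normalized LLL Schwartz functions with $\psi(0)=\psi_*$. Assume that its tangent vectors at $0$, modulo $\mathbb C\psi_*$, form a basis of the null space. Let $\mathcal Y\subset\mathcal X$ be the complement of $\psi_*$, $i\psi_*$ and these vectors, orthogonal with respect to $\re\av{\cdot,\cdot}$. It contains all higher levels. Put
\begin{equation}
u=\lambda\,[\psi(\xi)+\gamma\chi(\xi)]+h,\qquad\chi=-\frac{8\pi}JD^{-1}|\psi|^2\psi,\qquad h\in\mathcal Y, \label{chart}
\end{equation}
where $\lambda\approx1$ is fixed by $\|u\|=1$. The function $\chi$ is also a Schwartz function. By the inverse function theorem, $\xi$, $h$ and a phase are coordinates on the unit sphere near $\psi_*$, uniformly for small $\gamma$.

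Let $p=(\gamma,\delta/\gamma,\alpha/\gamma,\beta/\gamma)$, so that $|p|=O(\varrho)$. Equation~(\ref{split}) becomes $(\mathcal E-E_0-2\gamma)/\gamma=S(\xi,h;p)+B[h]$, with
\begin{align*}
B[h]&=(\gamma^{-1}-C_0)\av{h,Dh}+(\beta/\gamma)\av{h,r^4h},\\
S&=K[u]+C_0\av{h,Dh}+2\lambda\re\av{D\chi,h}+\gamma\lambda^2\av{\chi,D\chi}+\gamma^{-1}\big(\av{u,Vu}-\beta\av{h,r^4h}\big).
\end{align*}
Here $C_0$ is a fixed constant, so $B\ge0$ for small $\gamma$. In $S$, the factor $r^4$ always acts on a Schwartz function. Hence $S$ is smooth in $(\xi,h,p)$ near the origin, including at $p=0$.

At the origin, the quadratic part of $S$ in $h$ is $\av{h,(L+C_0D)h}$ plus a form bounded on $L^2$. On the LLL it equals Eq.~(\ref{hess}). Since $D$ has a gap above the LLL, this quadratic part is coercive on all of $\mathcal Y$ once $C_0$ is large. The choice of $\chi$ cancels the higher-level part of the gradient of $K$. Therefore $\|\partial_hS(\xi,0;0)\|\le C\,\Gamma(\xi)$, where $\Gamma(\xi)$ is the norm of the gradient of $K$ on the LLL sphere at $\psi(\xi)$. Direct differentiation also gives
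\[
S(\xi,0;0)=K[\psi(\xi)],\qquad\gamma\,p\cdot\partial_pS(\xi,0;0)=E_1[\psi(\xi)] .
\]

We now freeze the form $B$ and treat $p$ in $S$ as an independent variable. On a small fixed ball of $\mathcal Y$, the function $S+B$ is strongly convex in $h$. It has a unique minimizer $h(\xi;p)$, which is interior for small $\xi$ and $p$. Call the minimum $F(\xi;p)$. In the norm $(\|h\|_{\mathcal X}^2+B[h])^{1/2}$, the Hessian of $S+B$, its inverse and all derivatives of $S$ have bounds independent of $B$. By the implicit function theorem, so do all derivatives of $h(\xi;p)$ and $F(\xi;p)$.

Write $F_0(\xi)=F(\xi;0)$ and $Q(\xi)=\gamma[F(\xi;p)-F_0(\xi)]$. Strong convexity and Taylor's formula in $p$ give
\begin{align}
&\|h(\xi;0)\|_{\mathcal X}\le C\Gamma(\xi),\qquad F_0(\xi)=K[\psi(\xi)]+O\big(\Gamma(\xi)^2\big), \label{F0}\\
&Q(\xi)=\gamma\,p\cdot\partial_pS\big(\xi,h(\xi;0);0\big)+O(\epsilon\varrho). \label{Q}
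\end{align}
The error bound in Eq.~(\ref{Q}) holds with any number of $\xi$-derivatives. Each GP minimizer near $\psi_*$ is determined by its coordinate $\xi$, and that coordinate minimizes $\gamma F_0+Q$. Symmetries shared by $\mathcal E$ and the family $\psi(\xi)$ pass to $F$.

For $|\zeta_*|<1$ we take $\psi(\xi)=\psi_{\zeta_*+\xi}$. Then $\Gamma=0$ and $F_0=0$. Up to a constant,
\begin{equation}
Q/\epsilon\to\bar f(s)+2\bar\alpha s(\im\zeta)^2\qquad\text{with all derivatives.} \label{limit}
\end{equation}

\subsection{Coordinates at the vortex-free end}

For $\psi_*=\phi_0$ we take $\xi=(\xi_2,\xi_3)\in\mathbb C^2$ and put $\Delta=\xi_3^2-\xi_2^3$. Define
\[
\varphi_\xi=\sum_{k\ge0}\xi_2^k\Big[\frac{(1-2k)Z^{2k}}{(2k)!}-\xi_3\frac{(2k+2)Z^{2k+3}}{(2k+3)!}\Big]-\frac{\Delta Z^6}{306}
=1-\frac{\xi_2Z^2}2-\frac{\xi_3Z^3}3+\cdots .
\]
Let $\psi(\xi)$ be $\varphi_\xi$ normalized and translated to $\av a=0$. The translation is $O(|\xi|^2)$. Rotations act on $\xi_2$ and $\xi_3$ with charges $2$ and $3$, and $R$ conjugates both. On the cusp $\xi=(t^2,t^3)$ we have $\varphi_\xi=(1-tZ)e^{tZ}$, which is proportional to $\mathcal T(t)(1-|t|^2-tZ)$. There $\psi(\xi)$ belongs to the family~(\ref{valley}), with
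\begin{equation}
s=\frac{|t|^2}{1-|t|^2+|t|^4}. \label{st}
\end{equation}

The vector $W(\varphi_\xi\otimes\varphi_\xi)$ is holomorphic in $\xi$ and vanishes on the cusp $\Delta=0$. It therefore equals $\Delta\,Y(\xi)$ with $Y$ holomorphic. Reading off the coefficient of $\xi_3^2$,
\[
Y(0)=W\Big[\frac{Z_1^3Z_2^3}9-\frac{Z_1^6+Z_2^6}{306}\Big]=\frac1{68}W\big[2Z_+^2Z_-^4-Z_-^6\big].
\]
Now $\|WZ_+^2Z_-^4\|^2=96$ and $\|WZ_-^6\|^2=2880$, so $\|Y(0)\|^2=12/17$. Also, $Y(0)$ is orthogonal to $W(Z_1^6+Z_2^6)=W(15Z_+^2Z_-^4+Z_-^6)/4$. By conservation of angular momentum, it is then orthogonal to $W(\phi_0\otimes h+h\otimes\phi_0)$ for every LLL function $h$. Equation~(\ref{sos}) thus gives $\Gamma=O(|\xi||\Delta|)$, and Eq.~(\ref{F0}) becomes
\begin{equation}
F_0(\xi)=\tfrac{12}{17}|\Delta|^2\,[1+O(|\xi|)],\qquad h(\xi;0)=O(|\xi|^3). \label{cusp}
\end{equation}
For $\xi_2=0$ the leading term is $27/17$ times the squared occupation fraction of $\phi_3$. This agrees with the octupole coupling $1.59$ found in Ref.~\cite{Nakajima}.

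In every chart, $F_0\ge0$ and $Q(\xi)=E_1[\psi_*]+o(\epsilon)$ as $\xi,\varrho\to0$. Taking $\xi=0$ and $h=0$ in Eq.~(\ref{chart}) gives a trial state at any other $\psi_\zeta$. So any limit $\psi_*$ of minimizers must minimize $\bar f(s)+2\bar\alpha s(\im\zeta)^2$. By Sec.~\ref{s3}, a minimizer with $0<s<1$ requires $\bar\alpha>0$, and $\zeta$ is then real. At $s=0$ the argument of $\zeta$ is only a phase. This proves (a).

\subsection{Minimizers near a vortex state}

If $0<s<1$, the minimum of the limit~(\ref{limit}) is nondegenerate. There is then at most one GP minimizer near each of $\psi_{\pm\zeta_*}$, and $P$ exchanges the two.

Now let $s=1$. The function $Q$ is even in $\re\zeta$ and in $\im\zeta$, and a minimizer is odd exactly when $\zeta=0$. If $\bar\mu<\bar M(1)$, the minimum of the limit at $\zeta=0$ is nondegenerate, so the only minimizer near $\phi_1$ is odd. This is always the case when $\bar s_1<1$.

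If $\bar\mu=\bar M(1)$, then $\bar\alpha\ge\bar\alpha_t$ and $\bar\alpha>0$. Strict convexity in $\im\zeta$ makes minimizers real. A smooth even function of $\zeta\in\mathbb R$ is a smooth function of $t=\zeta^2$, and convergence with all derivatives is preserved. In this variable the limit is
\[
\bar f(1)+\tfrac12(\bar\alpha-\bar\alpha_t)t^2+(\bar\eta+10\bar\beta)t^3-3\bar\beta t^4 .
\]
For $\bar\alpha>\bar\alpha_t$, $Q$ is strictly convex in $t$ near $0$, so only one $t\ge0$ minimizes it. For $\bar\alpha=\bar\alpha_t$, $dQ/dt$ is strictly convex, so at most one $t>0$ minimizes it.

\subsection{Minimizers near the vortex-free state}

If $s=0$ minimizes $\bar f$, then $\bar\alpha=0$, $\bar\mu\ge\bar\eta+\bar\beta$ and $\bar\mu>0$. Put $\mu'=2\mu+2\beta-\eta$, so that $\bar\mu'\ge\bar\mu>0$.

Rotational invariance restricts the limit of $E_1[\psi(\xi)]/\epsilon$ to a constant, multiples of $|\xi_2|^2$ and $|\xi_3|^2$, and terms of order $|\xi|^4$. On the cusp this limit equals $\bar f(s)$ up to the constant. By Eq.~(\ref{st}), $\bar f(s)=\bar\mu|t|^4+\bar\mu'|t|^6+O(|t|^8)$. Equations~(\ref{Q}) and (\ref{cusp}) then show that the quadratic part of $Q/\epsilon$ at $0$ tends to $\bar\mu|\xi_2|^2+\bar\mu'|\xi_3|^2$. So $Q/\epsilon$ is uniformly convex on a fixed ball.

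The gradient $\nabla_\xi F(0;p)$ vanishes exactly when the $\alpha$-component of $p$ is set to zero, again by rotational invariance. Since $\av{x^2-y^2}=-\re\xi_2+O(|\xi|^2)$, the linear part of $Q$ is $-\alpha[1+O(\varrho)]\re\xi_2$. The minimum point of $Q$ is fixed by $P$ and $R$. It is therefore $(\sigma,0)$, where
\[
\sigma=\frac{\alpha}{2\mu}[1+o(1)]\to0 .
\]

Set $\xi=(\sigma,0)+\sigma^{3/2}(X_2,X_3)$. Subtracting $Q(\sigma,0)$ and dividing by $\epsilon\sigma^3$ turns $Q+\gamma F_0$ into $\hat Q+\Lambda\hat F$, where $\Lambda=\gamma\sigma^3/\epsilon$ and $\hat F=F_0/\sigma^6$. On bounded sets, with all derivatives,
\[
\hat Q\to\bar\mu|X_2|^2+\bar\mu'|X_3|^2,\qquad\hat F\to\tfrac{12}{17}|X_3^2-1|^2 .
\]
To verify the second limit, give $\xi_2$ and $\xi_3$ the weights $1$ and $3/2$. By Eq.~(\ref{cusp}), the Taylor series of $F_0-\frac{12}{17}|\Delta|^2$ has no term of weight below $7$. Its derivatives are uniformly bounded, so its contribution to $\hat F$ is $O(\sigma)$.

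We have $\hat F\ge0$, with equality at $X=(0,1)$. Comparison with that point shows that $X$ and $\Lambda\hat F$ stay bounded at minimizers. Pass to a subsequence on which $\Lambda$ has a limit in $[0,\infty]$. Then $17\bar\mu'/(24\Lambda)$ tends to the number $\theta$ of Theorem~\ref{t1}(d). There are four cases.
\begin{itemize}
\item If $\theta>1$, the limit function has a single nondegenerate minimum, at $X=0$. The minimizer is unique, and hence even.
\item If $0<\theta<1$, the limit function has two nondegenerate minima, at $X=(0,\pm\sqrt{1-\theta})$. There is one mirror pair, with $\xi_3\ne0$.
\item If $\theta=1$, the minimum at $X=0$ is degenerate only along $\re X_3$. Eliminating the other three real variables leaves a strictly convex function of $(\re X_3)^2$. The minimizer is unique up to $P$.
\item If $\theta=0$, then $\Lambda\to\infty$ and $X_3\to\pm1$. Near $X_3=1$ we use the variable $d=X_3-(1+\sigma^{1/2}X_2)^{3/2}$. The function $\hat F$ and its gradient vanish at $d=0$, and its Hessian in $d$ is uniformly positive. Minimizing over $d$ gives $d=O(1/\Lambda)$, with all $X_2$-derivatives. The remaining function tends to $\bar\mu|X_2|^2+\bar\mu'$ and is eventually strictly convex. Again there is one mirror pair, with $\xi_3\ne0$.
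\end{itemize}
This proves (d), and uniqueness up to $P$ near $\phi_0$.

It remains to combine the local counts. Odd minimizers can only converge to $\phi_1$, the one odd member of the family~(\ref{valley}), so there is at most one. The polynomial $\bar f$ has at most one minimizer with $s<1$. If $s=1$ is a minimizer as well, then $\bar s_1<1$, and only the odd state lies near $\phi_1$. This proves (b). The first half of (c) holds because $\bar\alpha<\bar\alpha_t$ implies $\bar s_1<1$. If $\bar\alpha>\bar\alpha_t$, then $\bar f$ has a single minimizer, and near it we found a single GP minimizer up to $P$. This proves the second half of (c).

\end{document}
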